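# Planar open books and binding numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binding number of a planar contact structure is the least number of boundary components of a supporting page of genus zero. We show that on the link of a normal surface singularity with planar canonical contact structure, it equals the multiplicity of the singularity. This determines the binding number of every universally tight lens space, extending a recent result of Farkas, and the proof also covers many virtually overtwisted structures. For the other tight lens spaces we obtain new bounds.

## 1. Introduction

By work of Giroux [14], every contact structure $\xi$ on a closed 3-manifold is supported by an open book decomposition. The structure is called *planar* if the pages can be chosen to have genus zero. Etnyre and Ozbagci [10] introduced the *binding number* $\mathrm{bn}(\xi)$, which for a planar structure is the least number of binding components of a supporting planar open book. Upper bounds come from exhibiting a single open book. A lower bound has to account for all of them, and few exact values are known for tight structures.

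Links of normal surface singularities form a natural test case. Such a link carries a canonical contact structure, which is supported by the Milnor open books of holomorphic functions [3]. Ghiggini, Golla and Plamenevskaya [12] determined when this structure is planar. Némethi and Tosun [18], addressing questions from [10], computed the least number of binding components among Milnor open books. This leaves the question of whether a planar open book that does not come from a function can have fewer.

The strongest results we know of concern the lens spaces $L(n,1)$. Write $\xi^n_r$ for the result of Legendrian surgery on an unknot with Thurston–Bennequin number $1-n$ and rotation number $r$. The canonical structure has $|r|=n-2$.

**Theorem 1.1** (Farkas [11]). *For $n\neq 4$ we have $\mathrm{bn}(\xi^n_r)\ge 1+(1+|r|)^2/(n-1)$. Moreover, $\mathrm{bn}(\xi^n_r)=n$ if $n\le 6$ or $|r|\ge n-4$, and $\mathrm{bn}(\xi^n_r)=n-3$ if $n\ge 7$ and $|r|=n-6$.*

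Our main result answers the question for all singularities with planar links.

**Theorem 1.2.** *Let $\xi$ be the canonical contact structure on the link of a normal surface singularity of multiplicity $m\geq 2$. If $\xi$ is planar, then $\mathrm{bn}(\xi)=m$. In particular, the binding number is realized by a Milnor open book.*

Let $p/q=[a_1,\dots,a_k]$ be the negative continued fraction expansion, with all $a_i\ge2$. Every tight contact structure on $L(p,q)$ is obtained by Legendrian surgery on a chain of unknots with Thurston–Bennequin numbers $1-a_i$ and rotation numbers $r_i$ [13, 17]. We call the structure *one-sided* if $|r_i|=a_i-2$ for every $i$. The signs of the $r_i$ need not agree. The universally tight structures are the one-sided ones for which they do.

**Theorem 1.3.** *Every one-sided contact structure on $L(p,q)$, and in particular every universally tight one, has binding number $2+\sum_{i=1}^k(a_i-2)$.*

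The proofs have two further consequences.

**Corollary 1.4.** *If each of $\xi_1,\dots,\xi_s$ is as in Theorem 1.2 or Theorem 1.3, then*
$$\mathrm{bn}(\xi_1\#\cdots\#\xi_s)=1+\sum_{i=1}^s(\mathrm{bn}(\xi_i)-1).$$

**Corollary 1.5.** *Let $(Y,\xi)$ be the link of a singularity as in Theorem 1.2, of multiplicity $m$. If there is an exact symplectic cobordism from $(Y,\xi)$ to a planar contact manifold $(Y',\xi')$, then $\mathrm{bn}(\xi')\ge m$. Thus multiplicity cannot decrease along an exact cobordism between planar singularity links.*

As Theorem 1.1 shows, the formula of Theorem 1.3 can fail for structures that are not one-sided. The lower bound in Theorem 1.1 also degenerates when $|r|$ is small. The next bound does not depend on the rotation numbers.

**Theorem 1.6.** *There is a constant $C>0$ with the following property. If $\xi$ is a tight contact structure on $L(p,q)$ and $d=\mathrm{bn}(\xi)$, then*
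$$\sum_{i=1}^k(a_i-3)\le C\,d\,(d+k-1).$$
*In particular, $\mathrm{bn}(\xi^n_r)\ge\sqrt{(n-3)/C}$ for all $n\ge3$ and all $r$.*

We also obtain linear estimates for $L(n,1)$.

**Theorem 1.7.** *Put $t=(n-|r|)/2$. Then*
$$n-\max\{0,\,3t-6\}\ \le\ \mathrm{bn}(\xi^n_r)\ \le\ n-3\min\Big\{\Big\lfloor\frac{t-1}{2}\Big\rfloor,\Big\lfloor\frac{n-1}{6}\Big\rfloor\Big\}.$$

**Remark 1.8.** Theorems 1.2 and 1.3 are exact, but Theorems 1.6 and 1.7 are only estimates. We do not determine the binding number of a general virtually overtwisted lens space.

All of our lower bounds start from Wendl's theorem on fillings of planar contact manifolds [21], as do those of [11]; see also [19]. The proofs of Theorems 1.2 and 1.3 use the homological description of planar Lefschetz fibrations and of their sphere classes in [12]. There it served to obstruct planarity, and related arguments for multilinks appear in [2]. Here we use it to count boundary components. The proof of Theorem 1.6 follows Cha's idea [4] of bounding the complexity of a lens space from below by its $\rho$-invariant.

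Section 2 collects the results we need on open books, Lefschetz fibrations, singularities and $\rho$-invariants. In Section 3 we study relations among vanishing cycles and prove Theorems 1.2 and 1.3 together with their corollaries. Theorems 1.6 and 1.7 are proved in Section 4.

## 2. Open book decompositions and Lefschetz fibrations

### 2.1. Open books

We use three standard facts; see [9] and [8, Lemma 3.3].

1. The boundary connected sum of two open books supports the connected sum of the two contact structures.
2. Suppose that $K$ is a Legendrian knot on a page. Composing the monodromy with the right-handed Dehn twist along $K$ performs Legendrian surgery on $K$.
3. Either Legendrian stabilization of such a $K$ lies on a page of a positive stabilization of the open book along a boundary-parallel arc. This operation preserves the genus and adds one binding component.

### 2.2. Planar Lefschetz fibrations

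**Theorem 2.1** (Wendl [21]). *Suppose that $(Y,\xi)$ is supported by a planar open book with page $P$. Every minimal strong filling of $(Y,\xi)$ is deformation equivalent to a Lefschetz fibration over the disk that has fiber $P$, has homologically essential vanishing cycles, and induces the given open book.*

Exact fillings, and in particular Stein fillings, are minimal. Deformation equivalence preserves the first Chern class.

Let $X$ be such a Lefschetz fibration, with vanishing cycles $\alpha_1,\dots,\alpha_N$, and let $P$ have $d$ boundary components. Choose one of them as the outer boundary, so that $P$ is a disk with $d-1$ holes. Orient the $\alpha_j$ counterclockwise, and let $A_j\subset\{1,\dots,d-1\}$ be the set of holes enclosed by $\alpha_j$. Since $\alpha_j$ is homologically essential, $A_j$ is nonempty. Let $\mathbf 1_{A_j}\in\mathbb Z^{d-1}$ be its indicator vector, and write $\langle\,,\rangle$ for the standard inner product on $\mathbb Z^N$.

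**Lemma 2.2** ([12, Section 2]). *There is an identification*
$$H_2(X;\mathbb Z)=\Big\{x\in\mathbb Z^N:\ \sum_j x_j\mathbf 1_{A_j}=0\Big\}$$
*under which $x\cdot y=-\langle x,y\rangle$ and $c_1(X)(x)=\sum_j x_j$.*

Geometrically, filling in the holes embeds $X$ in the $N$-fold blow-up of $D^2\times D^2$, and the $x_j$ are the coefficients of the exceptional spheres. Counting handles gives
$$\chi(X)=2-d+N. \tag{1}$$
Since $H_2(X;\mathbb Z)$ is the kernel of a map $\mathbb Z^N\to\mathbb Z^{d-1}$, we also have
$$d-1\ge N-b_2(X). \tag{2}$$

### 2.3. Singularities and lens spaces

By [12, Theorem 1.2], the canonical contact structure on the link of a normal surface singularity is planar exactly when the singularity is rational with reduced fundamental cycle. In that case the exceptional divisor of the minimal resolution is a tree of smooth rational curves $E_1,\dots,E_k$. Write $E_v\cdot E_v=-a_v$. Then $a_v\ge2$, and $a_v$ is at least the valency $\deg v$. The fundamental cycle is $Z=\sum_v E_v$, and by Artin [1] the multiplicity is
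$$m=-Z\cdot Z=\sum_v(a_v-\deg v)=\sum_v a_v-2(k-1). \tag{3}$$

A generic function in the maximal ideal vanishes to order one along each $E_v$, and its strict transform meets $E_v$ transversely in $a_v-\deg v$ points. Its Milnor open book therefore has $m$ binding components. The page has Euler characteristic
$$\sum_v\big(2-\deg v-(a_v-\deg v)\big)=2-m,$$
so it is planar. This open book supports the canonical structure [3]; compare [18]. Hence
$$\mathrm{bn}(\xi)\le m. \tag{4}$$

The complex structure on a neighborhood of the exceptional divisor deforms to a Stein structure [5]. This gives a Stein filling $X$ of the link. Its second homology has basis $E_1,\dots,E_k$, and $c_1(X)(E_v)=2-a_v$ by the adjunction formula.

For a tight contact structure $\xi$ on $L(p,q)$, the surgery diagram described in the introduction gives a simply connected Stein filling $X$ with $b_2(X)=k$. Its second homology has a basis $E_1,\dots,E_k$ with $E_i\cdot E_i=-a_i$ and $c_1(X)(E_i)=r_i$ [15]. Consecutive classes have product $\pm1$, and all other pairs are orthogonal.

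Schönenberger [20] places an equivalent surgery diagram on a planar page. One starts with the core of the annular open book of $S^3$ and stabilizes it $a_1-2$ times. One then stabilizes a parallel copy of the result $a_2-2$ times, and so on. By the facts in Subsection 2.1, every tight $\xi$ on $L(p,q)$ satisfies
$$\mathrm{bn}(\xi)\le 2+\sum_i(a_i-2). \tag{5}$$

### 2.4. The $\rho$-invariant

Let $M$ be a closed oriented 3-manifold and $f\colon\pi_1(M)\to G$ a homomorphism to a finite group. We write $\rho(M,f)$ for the Cheeger–Gromov invariant [6]. It is additive under disjoint union and changes sign when the orientation is reversed. If $M=\partial V$ and $f$ extends over $V$, with associated $G$-cover $\widetilde V$, then
$$\rho(M,f)=\frac{1}{|G|}\sigma(\widetilde V)-\sigma(V). \tag{6}$$

**Theorem 2.3** (Cha [4]). *If $M$ has a triangulation with $T$ tetrahedra, then $|\rho(M,f)|\le 363090\,T$ for every $f$.*

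For a lens space and the identity map of its fundamental group, $|\rho(L(p,q),\mathrm{id})|=4|s(q,p)|$, where $s(q,p)$ is the Dedekind sum. Moreover,
$$12\,s(q,p)=\sum_i(a_i-3)+\frac{q+q^*}{p},$$
where $0<q^*<p$ and $qq^*\equiv1 \pmod p$; see [16]. Consequently
$$\sum_i(a_i-3)\le 3\,|\rho(L(p,q),\mathrm{id})|. \tag{7}$$

## 3. Proof of Theorem 1.2

The proof has two steps. First, a homology class that satisfies the adjunction formula for a sphere splits the set of holes inside one vanishing cycle into disjoint pieces. Second, this disjointness prevents two such classes from sharing more vanishing cycles than their intersection number requires. We keep the notation of Subsection 2.2 throughout.

### 3.1. Relations among vanishing cycles

The first lemma is essentially in [12]. We include its short proof. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb Z^N$.

**Lemma 3.1.** *Suppose that $x\in H_2(X;\mathbb Z)$ satisfies $x\cdot x=-a$ and $c_1(X)(x)=a-2$. Then*
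$$x=-e_h+\sum_{j\in T}e_j$$
*for an index $h$ and a set $T$ of $a-1$ other indices. Moreover, $A_h$ is the disjoint union of the sets $A_j$ with $j\in T$.*

*Proof.* By Lemma 2.2, $\sum_j x_j(x_j-1)=2$. So exactly one coordinate of $x$ lies outside $\{0,1\}$, and it equals $2$ or $-1$. The sets $A_j$ are nonempty, so a nonzero solution of $\sum_j x_j\mathbf 1_{A_j}=0$ must have a negative coordinate. The exceptional coordinate is therefore $-1$. The relation now reads $\mathbf 1_{A_h}=\sum_{j\in T}\mathbf 1_{A_j}$, which is the last assertion. ∎

We call such a class *elementary*, with *head* $h$ and *tail* $T$. Its support is $\{h\}\cup T$, which has $a$ elements.

**Lemma 3.2.** *Let $x$ and $y$ be linearly independent elementary classes. Then one of the following holds.*

1. *The head of one class lies in the tail of the other. This index is the only one in both supports, and $\langle x,y\rangle=-1$.*
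2. *The two supports have exactly $\langle x,y\rangle$ indices in common.*

*In either case, the number of common indices is $|x\cdot y|$.*

*Proof.* Let $x$ have head $h$ and tail $T$, and let $y$ have head $h'$ and tail $T'$.

Suppose that $h'\in T$. Then $h'\ne h$ and $A_{h'}\subset A_h$. If also $h\in T'$, then $A_h=A_{h'}$. This forces $T=\{h'\}$ and $T'=\{h\}$, so $y=-x$, contrary to assumption.

Next suppose that $h'\in T$ and that some $j$ lies in $T\cap T'$. Since $j\in T'$, we have $j\neq h'$ and $A_j\subset A_{h'}$. Since $j$ and $h'$ are distinct elements of $T$, the sets $A_j$ and $A_{h'}$ are disjoint. This is impossible because $A_j$ is nonempty.

So if $h'\in T$, then $h'$ is the only common index and we are in the first case. The same holds if $h\in T'$.

Otherwise every common index is either the head of both classes or lies in both tails. Each contributes $+1$ to $\langle x,y\rangle$, and we are in the second case. ∎

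**Proposition 3.3.** *Suppose that $(Y,\xi)$ is supported by a planar open book with $d$ binding components. Let $X$ be an exact filling with $b_2(X)=k$, and let $E_1,\dots,E_k\in H_2(X;\mathbb Z)$ be linearly independent classes with*
$$E_i\cdot E_i=-a_i,\qquad |c_1(X)(E_i)|=a_i-2.$$
*Then*
$$d\ \ge\ 1+\sum_i(a_i-1)-\sum_{i<j}|E_i\cdot E_j|.$$

*Proof.* By Theorem 2.1, we may assume that $X$ is a Lefschetz fibration whose fiber is the given page. After changing the signs of some $E_i$, Lemma 3.1 shows that all of them are elementary. The support of $E_i$ has $a_i$ elements. By Lemma 3.2, the supports of $E_i$ and $E_j$ share $|E_i\cdot E_j|$ elements. All the supports lie in $\{1,\dots,N\}$, so
$$N\ge\sum_i a_i-\sum_{i<j}|E_i\cdot E_j|.$$
The claim now follows from (2). ∎

### 3.2. Proof of Theorem 1.2 and its corollaries

**Proof of Theorem 1.2.** Apply Proposition 3.3 to the Stein filling of Subsection 2.3. The resolution graph is a tree, so $\sum_{v<w}|E_v\cdot E_w|=k-1$. Every supporting planar open book therefore satisfies
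$$d\ge 1+\sum_v(a_v-1)-(k-1)=\sum_v a_v-2(k-1).$$
The right-hand side is $m$ by (3). The opposite inequality is (4). ∎

Theorem 1.3 is not a special case of Theorem 1.2, since most one-sided structures are not canonical. However, Proposition 3.3 places no condition on the signs of $c_1(X)(E_i)$.

**Proof of Theorem 1.3.** For a one-sided structure, the classes $E_i$ of the surgery diagram satisfy $|c_1(X)(E_i)|=a_i-2$. Proposition 3.3 gives
$$d\ge\sum_i a_i-2(k-1)=2+\sum_i(a_i-2).$$
The opposite inequality is (5). ∎

**Proof of Corollary 1.4.** The upper bound follows by taking boundary connected sums of open books.

For the lower bound, join the Stein fillings used above by Stein 1-handles and apply Proposition 3.3. Classes from different summands are orthogonal. The $i$-th summand therefore contributes $\mathrm{bn}(\xi_i)-1$ to the sums on the right-hand side. ∎

In Corollary 1.5 we have no control on the second Betti number of the cobordism, so we count holes directly.

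**Proof of Corollary 1.5.** Glue the cobordism to the Stein filling of Subsection 2.3. The result is an exact filling $X$ of $(Y',\xi')$. Fix a planar open book for $\xi'$ with $d$ binding components, and apply Theorem 2.1.

The classes $x_v=-E_v\in H_2(X;\mathbb Z)$ are linearly independent, because their intersection matrix is negative definite. They are elementary by Lemma 3.1. We have $\langle x_v,x_w\rangle=-1$ for adjacent vertices, and $\langle x_v,x_w\rangle=0$ for distinct nonadjacent ones.

By Lemma 3.2, nonadjacent vertices have disjoint supports. For each edge, the head at one end lies in the tail at the other. Call the first end the *child* and the second the *parent*. The graph has no triangles, so no index lies in three supports. It follows that each vertex has at most one parent, and that distinct children of a vertex have distinct heads. As there are $k-1$ edges, exactly one vertex has no parent, and every other vertex descends from it.

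Let $h$ be the head at this root. Use Lemma 3.1 to decompose $A_h$, then to decompose the pieces indexed by heads of children, and so on down the tree. This writes $A_h$ as a disjoint union of nonempty sets, whose number is
$$\sum_v(a_v-1)-(k-1)=m-1.$$
Hence $d-1\ge|A_h|\ge m-1$. The last assertion of the corollary follows from Theorem 1.2. ∎

## 4. Proofs of Theorems 1.6 and 1.7

For a general tight structure, the classes $E_i$ need not be elementary, and their coordinates may have absolute value greater than one. We first control them by comparing the open book with a graph manifold of bounded complexity.

### 4.1. A cobordism to a graph manifold

**Proposition 4.1.** *There is a constant $C_1$ with the following property. Suppose that $Y$ has a planar open book with $d$ binding components, whose monodromy is a product of $N\geq1$ Dehn twists along homologically essential curves. Then*
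$$|\rho(Y,f)|\le C_1Nd$$
*for every homomorphism $f$ from $\pi_1(Y)$ to a finite abelian group.*

*Proof.* Let $P$ be the page and $\phi=\tau_1\cdots\tau_N$ the monodromy, with $\tau_j$ a twist along $\alpha_j$. Let $\Delta$ be a disk with $N$ holes. Let $B\to\Delta$ be the $P$-bundle, trivialized near $\partial P$, that has monodromy $\tau_j$ around the $j$-th hole and $\phi$ around the outer boundary.

Write $M_\phi$ and $M_j$ for the mapping tori of $\phi$ and $\tau_j$, so that $Y=M_\phi\cup(\partial P\times D^2)$. Glue $B$ to $Y\times[0,1]$ along $M_\phi\times\{1\}$. This gives a cobordism $V$ from $Y$ to
$$Y'=(\partial P\times D^2)\ \cup\ (\partial P\times\Delta)\ \cup\ M_1\cup\dots\cup M_N.$$

*The homomorphism extends over $V$.* Since $P$ is planar, $H_1(P)$ is generated by boundary circles, and the monodromies act trivially on it. Thus
$$H_1(M_\phi)=H_1(P)\oplus\mathbb Z,\qquad H_1(B)=H_1(P)\oplus\mathbb Z^N.$$
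The inclusion induces the identity on the first summand and the diagonal map on the second, so it is split injective. By the Mayer–Vietoris sequence, $f$ extends over $V$. Let $f'$ be the restriction of an extension to $Y'$.

*The signatures of $V$ are small.* The fiber and base of $B$ are homotopy equivalent to wedges of $d-1$ and $N$ circles. So $B$ is homotopy equivalent to a complex with $(d-1)N$ two-cells. Up to homotopy, $V$ is obtained from $B$ by attaching $d$ solid tori along their boundaries, and each adds one two-cell and one three-cell. Hence $V$ has a model with at most $2Nd$ two-cells. Both terms on the right of (6) are then at most $2Nd$ in absolute value, and
$$|\rho(Y,f)|\le|\rho(Y',f')|+4Nd.$$

*The manifold $Y'$ has a small triangulation.* By a *block* we mean $Q\times S^1$, where $Q$ is a disk, an annulus or a pair of pants. A planar surface with $b\ge2$ boundary components can be cut into at most $b-1$ annuli and pairs of pants.

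Cut $M_j$ along the torus swept out by $\alpha_j$. The two pieces are products of $S^1$ with planar surfaces, which have $d+2$ boundary components in total and at least two each. So $M_j$ is a union of at most $d$ blocks. Likewise, $\partial P\times\Delta$ is a union of at most $Nd$ blocks, and $\partial P\times D^2$ consists of $d$ blocks. Thus $Y'$ is a union of at most $3Nd$ blocks.

In the product coordinates on the boundary tori, each gluing map preserves the two factors, interchanges them, or is a single shear. It is therefore given by a matrix with entries in $\{0,\pm1\}$, and only finitely many gluing maps occur.

Fix a triangulation of the torus, and extend it over each type of block. For each gluing map, fix a triangulation of $T^2\times[0,1]$ that interpolates between the two resulting triangulations of the torus. Assembling these pieces, and subdividing barycentrically twice, triangulates $Y'$ with at most $C_0Nd$ tetrahedra. Here $C_0$ is a universal constant.

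By Theorem 2.3, we may take $C_1=363090\,C_0+4$. ∎

**Proof of Theorem 1.6.** Take a planar open book for $\xi$ with $d$ binding components. Apply Theorem 2.1 to the Stein filling $X$ of Subsection 2.3. Since $\chi(X)=k+1$, equation (1) shows that the monodromy is a product of $N=d+k-1$ twists along homologically essential curves. By (7) and Proposition 4.1,
$$\sum_i(a_i-3)\le 3C_1\,d\,(d+k-1).$$
For $L(n,1)$ we have $k=1$ and $a_1=n$. ∎

### 4.2. The lens spaces $L(n,1)$

**Proof of Theorem 1.7.** We begin with the lower bound. Take a planar open book for $\xi^n_r$ with $d$ binding components, and apply Theorem 2.1 to the filling with a single 2-handle. By (1), $N=d$. As in [11], a suitable generator $x\in\mathbb Z^d$ of the second homology satisfies
$$\sum_j x_j^2=n,\qquad \sum_j x_j=|r|.$$
Hence $\sum_j x_j(x_j-1)=2t$. Put
$$g=\sum_{x_j\ne0}(x_j^2-1).$$
Then $x$ has $n-g$ nonzero coordinates, so $d\ge n-g$. A direct computation gives
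$$3t-g=\sum_{x_j\neq0}\frac{(x_j-1)(x_j-2)}{2}.$$
Every term on the right is nonnegative. A coordinate equal to $-1$ contributes $3$, and a coordinate at most $-2$ contributes at least $6$.

Suppose that $g>0$, so that $|x_j|\geq2$ for some $j$. If $x_j\le-2$, then $3t-g\ge6$. If $x_j\ge2$, evaluate the relation $\sum_l x_l\mathbf 1_{A_l}=0$ at a hole in $A_j$. This shows that the negative coordinates of $x$ add up to at most $-2$, and again $3t-g\ge6$. Therefore $g\le\max\{0,3t-6\}$, which proves the lower bound.

For the upper bound, we start with an observation. Consider a planar open book for the standard $S^3$ whose monodromy is a product of right-handed twists along curves $\alpha_j$ forming a basis of $H_1(P)$. Let $K$ be a Legendrian knot on the page, oriented counterclockwise, with $[K]=\sum_j u_j[\alpha_j]$. The trace of Legendrian surgery on $K$ is the Lefschetz fibration with $K$ as an additional vanishing cycle. Its second homology is generated by $(u,-1)$. Lemma 2.2 therefore gives
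$$\mathrm{tb}(K)=-\sum_j u_j^2,\qquad |\mathrm{rot}(K)|=\Big|\sum_j u_j-1\Big|. \tag{8}$$

Farkas [11] constructs such an open book on a disk with three holes, in which $K$ is an unknot. The curves $\alpha_1,\alpha_2,\alpha_3$ and $K$ enclose the holes $\{2,3\}$, $\{1,2\}$, $\{2\}$ and $\{1,3\}$ respectively. Thus $u=(1,1,-2)$.

Now label the outer boundary $0$, and regard hole $1$ as the outer boundary instead. The same four curves then enclose $\{2,3\}$, $\{0,3\}$, $\{2\}$ and $\{0,2\}$. With this choice, $u=(-1,1,2)$.

Let $\ell$ be the minimum in the statement of the theorem. If $\ell=0$, the bound is (5), so assume that $\ell\geq1$. Take $\ell$ copies of Farkas's open book. Use the second choice of outer boundary for $i$ of them, where $1\le i\le\ell$, and the first choice for the rest. Form their boundary connected sum along the outer boundaries. The resulting page has $3\ell+1$ boundary components.

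Join the copies of $K$ by bands in the page, one across each summing arc. The resulting curve meets each summing sphere in two points. It is thus a connected sum of unknots, and hence an unknot. By (8), it has $\mathrm{tb}=-6\ell$ and $|\mathrm{rot}|=2i-1$.

Next perform $n-1-6\ell\ge0$ Legendrian stabilizations, as in Subsection 2.1. The page now has $n-3\ell$ boundary components. By choosing $i$ and the signs of the stabilizations, we obtain an unknot with $\mathrm{tb}=1-n$ and any value of $|\mathrm{rot}|$ that has the parity of $n$ and is at most
$$(2\ell-1)+(n-1-6\ell)=n-4\ell-2.$$
Since $2\ell\le t-1$, this range includes $|r|$. Legendrian unknots are determined by their classical invariants [7], so Legendrian surgery on this curve gives $\xi^n_r$. Hence $\mathrm{bn}(\xi^n_r)\le n-3\ell$. ∎

As an illustration, suppose that $p/q=[3,3,\dots,3]$, with $k$ entries. Then $L(p,q)$ has $2^k$ tight contact structures, of which two are universally tight. All $2^k$ are one-sided, so Theorem 1.3 shows that each has binding number $k+2$.

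At the other extreme, take $n\geq4$ even and $r=0$. Theorems 1.6 and 1.7 give
$$\sqrt{(n-3)/C}\ \le\ \mathrm{bn}(\xi^n_0)\ \le\ \frac n2+3.$$
Our methods do not decide whether the growth in this case is linear.
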